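\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Inf}{\mathsf{Inf}\,}
\newcommand{\Fin}{\mathsf{Fin}\,}
\newcommand{\mem}{\mathsf{mem}}
\newcommand{\Good}{\mathsf{Good}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Oh}{\mathcal{O}}

\title{Additive Time and Memory Bounds for Obliging Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an obliging game, the system has to enforce a strong objective while always leaving the environment a way to meet a weak one. In the known bounds on solution time and strategy size, the costs of the two objectives multiply. We separate these costs. If the strong objective is a parity or Streett objective, then a game with $n$ nodes is solved by $n+1$ standard games, none larger than the input, and a single emptiness check, whatever the weak Emerson-Lei objective. For an arbitrary strong objective with $d$ colors, we lower the runtime from $\Oh((d!)^6n^5dt)$ to $d!\,2^{\Oh(d)}mn^{2+\varepsilon}+2^dt$, where $m$ is the number of moves and $t$ the cost of an emptiness check. We also remove the dependence of strategy size on $n$, as conjectured by Hausmann and Piterman, and determine the exact worst-case size for the usual classes of objectives. For instance, with $d$ strong and $k$ weak pairs it is $d+k$ for Rabin/Streett games and, if $d\geq4$, $d!+d+k-1$ for Streett/Streett games.
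\end{abstract}

\section{Intro}

Reactive synthesis is commonly carried out by solving an infinite game between the system (player $\exists$) and its environment (player $\forall$). The winner of the game tells whether the specification is realizable, and a winning strategy is an implementation. Two quantities therefore matter: the time needed to find the winner, and the memory needed to win.

A winning strategy may be useless as an implementation, for example if it answers all requests by preventing the environment from making any. \emph{Obliging games}, due to Chatterjee, Horn and L\"oding~\cite{CHL10}, exclude such strategies. Player $\exists$ has to enforce a strong objective $\alpha_S$, and at every moment it must remain possible for player $\forall$ to continue so that a weak objective $\alpha_W$ holds as well. These games also capture supervisory control of non-terminating processes~\cite{MS23}.

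Two approaches to their solution are known. The first~\cite{CHL10,MS23} builds a standard game that tracks both objectives, typically by a product with a B\"uchi automaton for $\alpha_W$. Its cost is exponential in the size of $\alpha_W$ already for Streett objectives. The second, by Hausmann and Piterman~\cite{HP24}, lets player $\exists$ announce lasso-shaped certificates and evaluates a nested fixpoint in which every step runs emptiness checks for $\alpha_S\wedge\alpha_W$. Consider a game with $n$ nodes, $m$ moves, $d$ strong colors and $k$ weak colors. Let $t$ be the cost of an emptiness check, and let $\mem_S$ be the memory needed in standard games with objective $\alpha_S$. Hausmann and Piterman obtain runtime $\Oh((d!)^6n^5dt)$ and strategies of size $n(2d+k)\mem_S$, and they conjecture that the factor $n$ in the latter bound can be removed. Standard games can by now be solved faster~\cite{HJP26}, but in both approaches the cost of the weak objective remains a factor of the overall cost.

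We show that the two objectives can be treated one after the other. Our contributions are as follows.
\begin{itemize}
\item We decompose the arena into \emph{cores}: parts in which player $\exists$ can enforce $\alpha_S$ without ever ruling out a move. Cores do not depend on $\alpha_W$. All that has to be known about $\alpha_W$ is which cores contain a cycle that satisfies both objectives (Theorem~\ref{thm:decomp}).
\item We show that strategies of size $(\lceil d/2\rceil+1)\mem_S+d+k$ always suffice (Theorem~\ref{thm:mem}), and we obtain the bound conjectured in~\cite{HP24}. For parity, Rabin and Streett strong objectives we determine the worst-case size exactly, except for a gap of one memory value at two and three Streett pairs (Theorem~\ref{thm:exact}).
\item For parity and Streett strong objectives, we solve obliging games by $n+1$ calls to an arbitrary solver for standard games and one emptiness check (Theorem~\ref{thm:main}). Both subproblems are special cases of obliging games, so neither cost can be avoided. For general strong objectives we obtain runtime $d!\,2^{\Oh(d)}mn^{2+\varepsilon}+2^dt$ (Corollary~\ref{cor:time}). We also show that parity/Streett obliging games are polynomial-time equivalent to parity games, and that Streett/Emerson-Lei obliging games are $\Theta_2^p$-complete (Corollary~\ref{cor:complexity}).
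\end{itemize}

Our method adapts ideas from Markov decision processes. Cores and their contraction are modelled on end components and their quotients~\cite{dA97}. The closest relatives of cores are the super-good end components of Almagor, Kupferman and Velner~\cite{AKV16} and the ultra-good end components of Berthon, Randour and Raskin~\cite{BRR17}, which serve to combine a sure parity objective with a probabilistic goal.\medskip

\emph{Structure.} Section~\ref{sec:prelim} fixes notation and recalls results on standard games. Section~\ref{sec:decomp} develops the decomposition. We apply it to strategy sizes in Section~\ref{sec:mem} and to runtime in Section~\ref{sec:time}. Four proofs are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

\noindent\emph{Arenas, plays, strategies.}
An \emph{arena} $A=(V,V_\exists,E)$ is a finite directed graph with $n$ \emph{nodes} and $m$ \emph{moves} in which every node has an outgoing move. The nodes in $V_\exists$ belong to $\exists$ and the others to $\forall$. We allow parallel moves; subdividing them affects neither winners nor memory. A \emph{play} is a path in $A$. A \emph{strategy} $\sigma$ (always for $\exists$) selects a move after every finite play that ends in $V_\exists$. Plays that follow these selections are \emph{$\sigma$-plays}.

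A \emph{strategy with memory} has, for each node $v$, a finite set $M_v$ of memory values, one of which is initial. Its move at $v$ depends only on the current value, and every move from $v$ to $w$ updates the value by a map $M_v\to M_w$. Its \emph{size} is $\max_v|M_v|$. Numbering each $M_v$, starting with the initial value, shows that this is the usual notion of size, as used in~\cite{HP24}.\medskip

\noindent\emph{Objectives.}
An \emph{Emerson-Lei objective} $\alpha_C$ consists of a nonempty set $C$ of colors, a coloring $\gamma_C:E\to2^C$, and a positive Boolean formula $\varphi_C$ over the atoms $\Inf c$ and $\Fin c$ for $c\in C$. A set $X\subseteq C$ is \emph{accepting} if $\varphi_C$ holds when exactly the colors in $X$ occur infinitely often, and \emph{rejecting} otherwise. For $F\subseteq E$ we put $\gamma_C(F)=\bigcup_{e\in F}\gamma_C(e)$, and we write $F\models\varphi_C$ if this set is accepting. An infinite play satisfies $\alpha_C$ if $F\models\varphi_C$ for the set $F$ of moves that it takes infinitely often. Finite prefixes thus never matter. We count the evaluation of a formula as one step.

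We write EL($d$) for objectives with $d$ colors and g.B\"uchi($d$) for $\bigwedge_{i\leq d}\Inf c_i$. Rabin($d$) stands for $\bigvee_{i\leq d}(\Fin e_i\wedge\Inf f_i)$, and Streett($d$) for $\bigwedge_{i\leq d}(\Fin r_i\vee\Inf g_i)$. In the last case, a move with color $r_i$ \emph{requests} pair $i$ and a move with color $g_i$ \emph{grants} it. In a parity($d$) objective every move has a priority in $\{1,\ldots,d\}$, and the largest priority that occurs infinitely often has to be even. Parity($2d$) is a special case of both Rabin($d$) and Streett($d$). For parity and Streett objectives, unions of accepting sets are accepting.\medskip

\noindent\emph{Games.}
In a \emph{standard game} $(A,\alpha)$, a strategy $\sigma$ \emph{wins} $v$ if all infinite $\sigma$-plays from $v$ satisfy $\alpha$. Our auxiliary games may have \emph{targets}, which are nodes or moves that end the play with a win for $\exists$. They may also have $\exists$-nodes without moves, where $\exists$ loses. Both are eliminated in linear time by removing attractors, on which the winner plays without memory, so they do not affect any bounds.

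In an \emph{obliging game} $G=(A,\alpha_S,\alpha_W)$, a strategy $\sigma$ \emph{graciously wins} $v$ if it wins $v$ in $(A,\alpha_S)$ and every finite $\sigma$-play from $v$ extends to an infinite $\sigma$-play that satisfies $\alpha_W$. To \emph{solve} $G$ is to compute the nodes that $\exists$ graciously wins. In names such as Rabin/Streett, the strong objective comes first. An \emph{emptiness check} computes, for a subgraph of $A$, the nodes at which some path satisfying $\alpha_S$ and $\alpha_W$ starts. We let $t$ bound its cost. It is polynomial if each objective is a Rabin or Streett objective~\cite{EL87,HP24}.\medskip

\noindent\emph{Results on standard games.}
The \emph{children} of an accepting set $X\subseteq C$ are its maximal rejecting subsets, and those of a rejecting set are its maximal accepting subsets~\cite{Zie98}. Put $\mem(X)=1$ if $X$ has no children. If $X$ has children $X_1,\ldots,X_r$, put $\mem(X)=\sum_i\mem(X_i)$ for accepting $X$ and $\mem(X)=\max_i\mem(X_i)$ for rejecting $X$.

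\begin{theorem}[\cite{DJW97}]\label{thm:djw}
In a standard game that uses only colors from $X$, player $\exists$ wins her whole winning region with a strategy of size $\mem(X)$. No smaller number has this property for all such games.
\end{theorem}

In particular, parity games are won without memory. For the strong objective we put $\mem_S=\mem(S)$. The theorem gives $\mem(X)\leq\mem_S$ for all $X\subseteq S$.

\begin{theorem}[\cite{HJP26}]\label{thm:hjp}
For every fixed $\varepsilon>0$, winning regions and winning strategies in standard Streett($d$) and EL($d$) games can be computed in time $d!\,2^{\Oh(d)}mn^{1+\varepsilon}$.
\end{theorem}

The bound in~\cite{HJP26} is at most $\Oh(md\log(d)\,d!\,u)$ for games with colored nodes, where $u$ is the size of the universal tree of~\cite{JL17} for $n$ leaves and depth $d$. The form above follows because $u\leq n^{1+\varepsilon}2^{\Oh(d)}$, and because colors can be shifted from moves to nodes by adding one node for each pair of an end node and a color set. By duality, the bound also holds for winning regions in Rabin($d$) games.

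\section{Decomposition of Obliging Games}\label{sec:decomp}

We fix an obliging game $G=(A,\alpha_S,\alpha_W)$. The idea behind the decomposition is simple. Suppose that $\exists$ can enforce $\alpha_S$ inside some part of the arena while letting $\forall$ visit all of this part. Each time $\forall$ has done so, $\exists$ can afford to offer an \emph{arbitrary} cycle in the part that satisfies both objectives. If $\forall$ abandons the offer infinitely often, then the whole part is visited infinitely often, and the abandoned offers add no colors. Hence it does not matter which cycle is offered.

\subsection{Steering}

We begin with the case in which the weak objective is to reach a set of moves.

\begin{definition}[Steering]
Let $U\subseteq E$. A strategy $\sigma$ \emph{steers to $U$} from $v$ if every infinite $\sigma$-play from $v$ that avoids $U$ satisfies $\alpha_S$, and every finite $\sigma$-play from $v$ that avoids $U$ extends to a $\sigma$-play that takes a move from $U$.
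\end{definition}

Steering reduces to a standard game $A_U$ by a variant of constructions from~\cite{CHL10,AKV16}. Every $\forall$-node $v$ receives an uncolored move to a fresh $\exists$-node $v'$, which has copies of the moves of $v$. The original moves of $\forall$-nodes receive a fresh color $b$ in addition to their $S$-colors. Thus $\forall$ either moves himself and shows $b$, or lets $\exists$ move in his place. The moves in $U$ and their copies are targets, and the objective is $\varphi_S\wedge\Inf b$. The game $A_U$ has at most $2n$ nodes and $3m$ moves.

\begin{lemma}\label{lem:steer}
Player $\exists$ can steer to $U$ from $v$ iff she wins $v$ in $A_U$. A winning strategy with memory in $A_U$ yields a steering strategy of at most the same size.
\end{lemma}
\begin{proof}
Let $\sigma$ steer to $U$. In $A_U$, player $\exists$ keeps a \emph{plan}, that is, an extension of the current play of $A$ to a $\sigma$-play that ends with a move from $U$. She follows the plan whenever she is to move, and she makes a new plan after each occurrence of $b$. A play that reaches no target completes no plan, so it shows $b$ infinitely often. It corresponds to a $\sigma$-play avoiding $U$ and hence satisfies $\varphi_S$.

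Conversely, let $\sigma'$ win in $A_U$, and simulate it in $A$. At a $\forall$-node $v$, let $e$ be the move that $\sigma'$ would choose at $v'$. If $\forall$ takes $e$, update the memory as if the play had passed through $v'$; otherwise update it according to the original move. All infinite plays that avoid $U$ then satisfy $\alpha_S$. If from some point on $\forall$ always takes the move $e$, then the simulated play shows no further $b$, so it reaches a target.
\end{proof}

\subsection{Cores and tours}

For $K\subseteq E$, let $V(K)$ be the set of nodes with an outgoing move in $K$. A \emph{subarena} is a nonempty set $K\subseteq E$ whose moves all end in $V(K)$ and that contains all moves of the $\forall$-nodes in $V(K)$.

\begin{definition}[Core]
A strategy $\sigma$ \emph{exhausts} a subarena $K$ from $v$ if all $\sigma$-plays from $v$ use only moves from $K$, the infinite ones satisfy $\alpha_S$, and for every $e\in K$, every finite one can be continued under $\sigma$ so as to take $e$. A \emph{core} is a subarena that is exhausted by some strategy from some node.

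A \emph{valid loop} is a nonempty strongly connected set $H\subseteq E$ with $H\models\varphi_S$ and $H\models\varphi_W$. A core is \emph{good} if it contains a valid loop. We let $\Good\subseteq E$ be the union of all good cores.
\end{definition}

If $\sigma$ exhausts $K$, then some $\sigma$-play takes every move of $K$ infinitely often. Hence $K$ is strongly connected and $K\models\varphi_S$. By continuing $\sigma$ after a suitable finite play, $K$ can be exhausted from each of its nodes. An exhausting strategy steers to every nonempty $U\subseteq K$.

\begin{example}
Let $\varphi_S=\Fin r\vee\Inf g$ and $\varphi_W=\Inf w$. From an $\exists$-node $v$ there are uncolored moves to two $\forall$-nodes $p$ and $q$. Player $\forall$ returns from $p$ to $v$ with color $g$ or with no color, and from $q$ to $v$ with color $r$ or with color $w$. The moves through $p$ form a core that is not good. The moves through $q$ contain a valid loop but do not form a core. The whole arena is a good core, although $\exists$ cannot force $g$: she moves to $q$ once after each occurrence of $g$, and to $p$ otherwise.
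\end{example}

\begin{lemma}[Core existence]\label{lem:exist}
Let $\sigma$ win $v$ in $(A,\alpha_S)$. Then every finite $\sigma$-play from $v$ extends to a finite $\sigma$-play after which $\sigma$ exhausts a core. If $\sigma$ graciously wins $v$, then this core is good.
\end{lemma}
\begin{proof}
For a finite $\sigma$-play $\rho$, let $K(\rho)$ be the set of moves that occur after $\rho$ in some $\sigma$-play. This set is a subarena, and it can only shrink when $\rho$ is extended. Among the extensions of the given play, choose $\rho$ with $K(\rho)$ minimal. Then $K(\rho')=K(\rho)$ for all extensions $\rho'$ of $\rho$, so $\sigma$ exhausts $K(\rho)$ after $\rho$. If $\sigma$ is gracious, then some $\sigma$-play extending $\rho$ satisfies both objectives. The moves that it takes infinitely often form a valid loop in $K(\rho)$.
\end{proof}

To ensure $\alpha_S$, it is usually enough to visit far fewer than all moves of a core.

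\begin{definition}[Tour]
A \emph{tour} of a strongly connected subarena $K$ is a possibly empty sequence $(U_1,\tau_1),\ldots,(U_r,\tau_r)$ with $U_i\subseteq K$ such that
\begin{itemize}
\item each $\tau_i$ is a strategy that stays in $K$ and steers to $U_i$ from every node of $V(K)$, and
\item every $F\subseteq K$ that meets all $U_i$ satisfies $F\models\varphi_S$.
\end{itemize}
If the $\tau_i$ have memory sets $M^i_v$, then the \emph{size} of the tour is $\max_v\sum_i|M^i_v|$.
\end{definition}

Player $\exists$ \emph{runs} a tour by playing $\tau_1$ until a move from $U_1$ is taken, then starting $\tau_2$, and so on. She \emph{attempts} a nonempty path by following it at her own nodes. The attempt ends when the path ends or when $\forall$ takes a different move. With the help of $\forall$, every run of a tour can be completed and every attempted path can be followed.

\begin{lemma}\label{lem:tour}
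Let $K$ be a strongly connected subarena.
\begin{enumerate}
\item Suppose that $\exists$ alternates between running a fixed tour of $K$ and attempting paths in $K$, and that all infinite attempted paths satisfy $\alpha_S$. Then all resulting infinite plays satisfy $\alpha_S$.
\item $K$ is a core iff it has a tour.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first item, there are three kinds of plays. A play may eventually follow one $\tau_i$ without reaching $U_i$, or eventually follow one infinite attempted path. In both cases it satisfies $\alpha_S$. Otherwise it completes the tour infinitely often, so the set of moves that it takes infinitely often meets all $U_i$.

For the second item, a core has a tour whose sets $U_i$ are the singletons of its moves. Conversely, alternating a tour with attempts of finite paths through all moves of $K$ exhausts $K$, by the first item.
\end{proof}

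\begin{theorem}\label{thm:decomp}
Player $\exists$ graciously wins $v$ iff she can steer to $\Good$ from $v$.
\end{theorem}
\begin{proof}
A graciously winning strategy steers to $\Good$ by Lemma~\ref{lem:exist}. Conversely, let $\exists$ steer to $\Good$ until a move of some good core $K$ is taken, and let $H\subseteq K$ be a valid loop. From then on she alternates between a tour of $K$ and attempts of an infinite path in $K$ that takes exactly the moves of $H$ infinitely often. All plays satisfy $\alpha_S$ by Lemma~\ref{lem:tour}. Every finite play can be continued so that one such attempt lasts forever, and this continuation satisfies $\alpha_W$.
\end{proof}

\subsection{Contracting cores}

Let $\K$ be a family of node-disjoint cores. The \emph{quotient} $A/\K$ is obtained from $A$ as follows. For each $K\in\K$, we delete the moves of $K$, merge the nodes of $V(K)$ into one $\exists$-node $[K]$, and add the colors $\gamma_S(K)$ to every remaining move that ends in $[K]$. Every move out of $[K]$ stems from an $\exists$-node of $A$, because $K$ is a subarena. There may be no such move. We regard $A/\K$ as a standard game with formula $\varphi_S$. For parity objectives only the largest priority on a move matters, so the quotient is again a parity game. We write $Q(\K)$ for the game $A/\K$ in which the nodes $[K]$ with $K$ good are targets.

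\begin{lemma}\label{lem:quot}
Let $\alpha_S$ be a parity or Streett objective.
\begin{enumerate}
\item If $L$ is a core of $A/\K$, then $\widehat L=L\cup\bigcup\{K\in\K\mid [K]\in V(L)\}$ is a core of $A$, and it has the same $S$-colors as $L$.
\item If a core of $A$ is not contained in a member of $\K$, then $\exists$ wins the images of all its nodes in $A/\K$.
\item Suppose that $A/\K$ has no core. Then every core of $A$ is contained in a member of $\K$, and under a winning strategy in $Q(\K)$ every finite play can be continued to a target. Moreover, $\exists$ graciously wins a node of $G$ iff she wins its image in $Q(\K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We translate strategies in both directions.

\emph{Lifting.} Let $\sigma$ be a winning strategy in the quotient. In $A$, player $\exists$ copies $\sigma$ outside the members of $\K$. When the simulated play arrives at $[K]$, she looks up the move $e$ prescribed by $\sigma$. She follows a strategy exhausting $K$ until all moves of $K$ have been taken and the play is at the source of $e$, and then she takes $e$. An infinite play either stays with one exhausting strategy forever, or it shows the same colors infinitely often as the simulated $\sigma$-play. In both cases it satisfies $\alpha_S$. Every stay in a member can be completed, so every continuation of the simulated play can be realized. Hence the lift of a strategy exhausting $L$ exhausts $\widehat L$. The colors agree because every node of $L$ has an incoming move in $L$. This proves the first item.

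\emph{Projection.} Let $\sigma$ be a strategy in $A$ that enforces $\alpha_S$, and suppose that every finite $\sigma$-play ending in a node of some $K\in\K$ can be continued to take a move outside $K$. In the quotient, $\exists$ maintains a $\sigma$-play. At $[K]$ she extends it up to a first move $e\notin K$, and she plays $e$. At all other nodes the two plays take the same moves. The colors that occur infinitely often in the quotient play are those that do so in the $\sigma$-play, together with $\gamma_S(K)$ for all $[K]$ that are visited infinitely often. This is a union of accepting sets, so $\exists$ wins. Applying this to an exhausting strategy proves the second item.

For the third item, Lemma~\ref{lem:exist} shows that $\exists$ wins no node of $A/\K$. By the second item, every core lies in a member of $\K$, so $\Good$ is the union of the good members. A winning strategy in $Q(\K)$ always keeps a target reachable, as otherwise it would win some node of $A/\K$. Its lift, continued inside a good member once one is reached, therefore steers to $\Good$. Conversely, a strategy that steers to $\Good$ can leave every member that is not good. So it can be projected until a target is reached, and the projection wins in $Q(\K)$. Theorem~\ref{thm:decomp} completes the proof.
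\end{proof}

\section{Strategies of Optimal Size}\label{sec:mem}

By Theorem~\ref{thm:decomp}, one valid loop per core suffices. Furthermore, $\exists$ need not remember anything about $\alpha_S$ while she offers this loop, since she starts a new tour when the offer fails. The memory for tours and the memory for loops therefore add up.

\subsection{Strategies from tours}

For an accepting set $X$ of either objective, let $\kappa(X)$ be the least size of a set $Y\subseteq X$ such that all sets between $Y$ and $X$ are accepting. Let $\kappa_S$ be the maximum of $\kappa(X)$ over the accepting sets $X\subseteq S$ (or $0$ if there are none). Let $\ell$ be the least positive integer such that for every accepting $X\subseteq W$,
\[
\ell\geq\kappa(X),\qquad\text{and}\qquad \ell\geq\kappa(X)+\kappa_S\ \text{ if $X$ has a rejecting superset.}
\]
Since $W$ has no proper superset, we have $\ell\leq|S|+|W|-1$.

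\begin{lemma}\label{lem:assemble}
Suppose that every core has a tour of size at most $s$, and that some strategy of size at most $s+1$ steers to $\Good$ from all graciously won nodes. Then a single strategy of size at most $s+\ell$ graciously wins all these nodes.
\end{lemma}
\begin{proof}
First consider one good core $K$. We choose a strongly connected set $H\subseteq K$ and moves $e_1,\ldots,e_\ell\in H$, possibly with repetitions. Player $\exists$ alternates between a tour of $K$ and attempts of a path that goes to $V(H)$ and then visits $e_1,\ldots,e_\ell$ in turn inside $H$. Fixing shortest paths, we make the next move of the path depend only on the current node and on the index of the next $e_j$. So attempts need $\ell$ memory values, and the strategy has size at most $s+\ell$. There are two cases.
\begin{itemize}
\item If $K\models\varphi_W$, put $H=K$. Since $\ell\geq\kappa(\gamma_W(K))$, we can choose the $e_j$ such that every subset of $K$ containing them satisfies $\varphi_W$. The attempted path ends after $e_\ell$. A continuation in which all tours and attempts are completed satisfies $\alpha_W$.
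\item Otherwise let $H\subseteq K$ be a valid loop. The set $\gamma_W(H)$ has the rejecting superset $\gamma_W(K)$, so $\ell\geq\kappa(\gamma_W(H))+\kappa(\gamma_S(H))$. Choose the $e_j$ such that every subset of $H$ containing them satisfies both formulas. The attempted path cycles through $e_1,\ldots,e_\ell$ forever, so it satisfies both objectives.
\end{itemize}
In both cases, Lemma~\ref{lem:tour} shows that the strategy graciously wins all of $V(K)$. It never leaves $K$.

Now let $K_1,\ldots,K_p$ be the good cores, let $\sigma_1,\ldots,\sigma_p$ be their strategies, and let $\sigma_{p+1}$ be the steering strategy. The \emph{index} of a node $v$ is the least $i$ with $v\in V(K_i)$, or $p+1$ if there is none. At nodes of index $i$, player $\exists$ uses $\sigma_i$, and she resets the memory whenever the index changes. Each node thus carries the memory values of only one $\sigma_i$. The index never increases along a play, so every infinite play eventually follows one $\sigma_i$ (avoiding $\Good$ if $i=p+1$) and satisfies $\alpha_S$. A finite play that ends at index $p+1$ can be continued to a smaller index. At index $i\leq p$, take a continuation under $\sigma_i$ that satisfies $\alpha_W$. Either it keeps index $i$ and so follows the combined strategy, or it leads to a smaller index. Induction on the index finishes the proof.
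\end{proof}

For $X\subseteq S$ with children $X_1,\ldots,X_r$, where $r=0$ is allowed, put
\[
\mu(X)=\begin{cases}1+\sum_i\mu(X_i)&\text{if $X$ is accepting,}\\ \max(1,\mu(X_1),\ldots,\mu(X_r))&\text{if $X$ is rejecting,}\end{cases}
\qquad\text{and}\qquad \mu_S=\max_{X\subseteq S}\mu(X).
\]
With respect to $\varphi_S\wedge\Inf b$, the children of $X\cup\{b\}$ are the sets $X_i\cup\{b\}$ and, if $X$ is accepting, the childless set $X$. Hence $\mu(X)$ equals $\mem(X\cup\{b\})$ for this formula.

\begin{theorem}\label{thm:mem}
Player $\exists$ has a strategy of size at most $\mu_S-1+\ell$ that graciously wins all nodes that she can win graciously. For $d=|S|$ and $k=|W|$, this size is at most
\[
\min\bigl\{\,(\lceil d/2\rceil+1)\,\mem_S-1,\ d!\,\bigr\}+d+k-1 .
\]
\end{theorem}
\begin{proof}
Let $K$ be a core, and let $X_1,\ldots,X_r$ be the children of the accepting set $X=\gamma_S(K)$. Let $U_i$ consist of the moves of $K$ that have a color outside $X_i$. If $F\subseteq K$ meets all $U_i$, then $\gamma_S(F)$ lies in no $X_i$ and so is accepting. Each $U_i$ is nonempty, so $\exists$ can steer to it inside $K$. The moves in $K\setminus U_i$ have colors in $X_i$ only, so by Lemma~\ref{lem:steer} and Theorem~\ref{thm:djw} she can do so with size $\mu(X_i)$. This gives a tour of size at most $\mu(X)-1$. In the same way, Theorem~\ref{thm:decomp} gives a strategy of size at most $\mu(S)$ that steers to $\Good$. Now apply Lemma~\ref{lem:assemble} with $s=\mu_S-1$.

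It remains to estimate $\mu$. Directly from the two recursions, induction gives $\mu(X)\leq(\lceil|X|/2\rceil+1)\mem(X)$ for accepting $X$ and $\mu(X)\leq(\lfloor|X|/2\rfloor+1)\mem(X)$ for rejecting $X$. Another induction gives $\mu(X)\leq|X|!+1$ for accepting $X$ and $\mu(X)\leq|X|!$ for rejecting $X$. In the accepting case, the children form an antichain, so $\sum_i|X_i|!\leq|X|!$ by the LYM inequality. In the rejecting case we have $(|X|-1)!+1\leq|X|!$ if $|X|\geq2$, and $\mu(X)=1$ if $|X|\leq1$.
\end{proof}

The bound is at most $(2d+k)\mem_S$. So the factor $n$ can indeed be dropped from the bound of~\cite{HP24}, and moreover $k$ enters only as a summand.

\begin{example}
Let $\varphi_S$ be the GR[1] formula $\bigvee_{j\leq k}\Fin a_j\vee\bigwedge_{i\leq d}\Inf g_i$, and let $\varphi_W=\bigwedge_{j\leq k}\Inf a_j$. Then $\mu_S=d+1$ and $\ell=k$, so size $d+k$ suffices. It is necessary in the arena that has a single $\exists$-node with one self-loop for each color.
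\end{example}

\subsection{Exact bounds}

For Streett objectives, $\mu_S$ exceeds the size $d!$ needed in standard games by a constant factor. Contracting smaller cores inside a core removes this loss.

\begin{lemma}[Streett tours]\label{lem:streett}
If $\alpha_S$ is a Streett($d$) objective, then the hypotheses of Lemma~\ref{lem:assemble} hold with $s=d!$ for $d\notin\{2,3\}$, and with $s=d!+1$ for $d\in\{2,3\}$.
\end{lemma}

For the lower bounds we use two weak objectives,
\[
\beta_h=\textstyle\bigwedge_{j\leq h}\Inf w_j\qquad\text{and}\qquad\beta'_h=\Fin z\wedge\beta_h .
\]

\begin{lemma}[Lower bounds]\label{lem:lower}
For all $d,h\geq1$, there are obliging games in which $\exists$ graciously wins some node, but only with strategies of size at least
\begin{enumerate}
\item $d+h$ for parity($2d$)/$\beta_h$, and $d+h+1$ for parity($2d$)/$\beta'_h$;
\item $d!+h$ for Streett($d$)/$\beta_h$, and $d!+d+h$ for Streett($d$)/$\beta'_h$.
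\end{enumerate}
The last bound also holds for $h=0$.
\end{lemma}

Both lemmas are proved in the appendix.

\begin{theorem}\label{thm:exact}
For $d,k\geq1$, the least strategy size that suffices for winning graciously in all games of a given type is exactly as follows.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
$\alpha_S\ \backslash\ \alpha_W$ & g.B\"uchi($k$) & Rabin($k$) & Streett($k$) or EL($k$)\\
\hline
parity($2d$) or Rabin($d$) & $d+k$ & $d+2$ & $d+k$\\
Streett($d$), $d\notin\{2,3\}$ & $d!+k$ & $d!+d+1$ & $d!+d+k-1$\\
\hline
\end{tabular}
\end{center}
For Streett($2$) and Streett($3$), it is the value in the second row or that value plus one.
\end{theorem}
\begin{proof}
For a Rabin objective, $\kappa(X)\leq1$: take $Y=\{f_i\}$ for a pair $i$ that $X$ satisfies. For a Streett objective, $\kappa(X)$ is at most the number of grants in $X$. So $\kappa_S\leq c$, where $c=1$ in the first row and $c=d$ in the second. An accepting set with a rejecting superset misses some color, and for Streett objectives it misses some grant. For generalized B\"uchi objectives there is no such set. Hence $\ell$ is at most $k$, $c+1$ and $c+k-1$ in the three columns.

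The upper bounds in the second row now follow from Lemmas~\ref{lem:assemble} and~\ref{lem:streett}. For the first row, by Theorem~\ref{thm:mem} it suffices to show $\mu_S\leq d+1$ for Rabin($d$). Unions of rejecting sets are rejecting, so an accepting set has only one child. Thus $\mu(X)-1$ is at most the number of accepting sets along some chain of children. If an accepting set satisfies pair $i$, then its child contains neither $e_i$ nor $f_i$, and no later set in the chain satisfies pair $i$. So a chain has at most $d$ accepting sets.

The lower bounds follow from Lemma~\ref{lem:lower}. Indeed, $\beta_k$ is of the types g.B\"uchi($k$), Streett($k$) and EL($k$); $\beta'_1$ is of type Rabin($1$); and $\beta'_{k-1}$ is of the types Streett($k$) and EL($k$).
\end{proof}

Table~\ref{tab:mem} compares these sizes with the earlier bounds, as listed in~\cite{HP24}.

\begin{table}[ht]
\centering\footnotesize
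\begin{tabular}{|l|l|l|l|l|}
\hline
type of $\alpha_S$ & type of $\alpha_W$ & size \cite{CHL10} & size \cite{HP24} & size here\\
\hline\hline
Rabin($d$) & Rabin($k$) & $d(4k+2)$ & $(4d+2k)n$ & $d+2$\\
 & Streett($k$) & $2^{k+1}dk$ & $(4d+2k)n$ & $d+k$\\
 & EL($k$) & $2^{k+1}dk$ & $(4d+k)n$ & $d+k$\\
\hline
Streett($d$), $d\geq4$ & Rabin($k$) & $(d+1)!(4k+2)$ & $(4d+2k)d!\,n$ & $d!+d+1$\\
 & Streett($k$) & $(d+1)!\,2^{k+2}k$ & $(4d+2k)d!\,n$ & $d!+d+k-1$\\
 & EL($k$) & $(d+1)!\,2^{k+2}k$ & $(4d+k)d!\,n$ & $d!+d+k-1$\\
\hline
EL($d$) & EL($k$) & $(d+1)!\,2^{k+2}k$ & $(2d+k)d!\,n$ & $d!+d+k-1$\\
\hline
\end{tabular}
\caption{Strategy sizes. The last column is exact, except in the last row, where it is an upper bound.}\label{tab:mem}
\end{table}

\section{Solving Obliging Games with Standard Solvers}\label{sec:time}

Theorem~\ref{thm:decomp} suggests an algorithm in three stages: compute the cores, test which of them are good, and steer to the good ones. Only the second stage involves $\alpha_W$, and it involves no game.

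\subsection{Parity and Streett strong objectives}

For these objectives a solver for standard games finds cores directly. Let $T$ bound the time that such a solver needs on games with formula $\varphi_S$, at most $n$ nodes and at most $m$ moves. We assume that it returns the winning region together with a winning strategy, given as a graph on pairs of nodes and memory values. The following is our main result on runtime.

\begin{theorem}\label{thm:main}
Let $\alpha_S$ be a parity($d$) or Streett($d$) objective, and let $\alpha_W$ be any Emerson-Lei objective. Then $G$ can be solved using at most $n+1$ standard games with formula $\varphi_S$, each with at most $n$ nodes and $m$ moves, and one emptiness check. The runtime is
\[
\Oh(nT+nmd^2)+t .
\]
\end{theorem}
\begin{proof}
We maintain a family $\K$ of node-disjoint cores, starting with $\K=\emptyset$. To \emph{contract} a core $L$ of $A/\K$ is to replace the members of $\K$ contained in $\widehat L$ by $\widehat L$, which is a core by Lemma~\ref{lem:quot}(1). The new quotient is $(A/\K)/\{L\}$. We repeat the following two steps.
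\begin{itemize}
\item \emph{Contract self-loops.} For each node of $A/\K$, contract the largest core that has only this node, if there is one.
\item \emph{Call the solver} on $A/\K$. If $\exists$ wins no node, leave the loop. Otherwise take a bottom strongly connected component of the graph of her strategy that is reachable from a winning node, and contract the set $L$ of moves used in it.
\end{itemize}
In the second step $L$ is a core, since the strategy exhausts $L$ when started in the component.

The first step needs no solver. A $\forall$-node carries a one-node core iff all its moves are self-loops and each of them satisfies $\varphi_S$. At an $\exists$-node, the one-node cores are the nonempty sets of self-loops that satisfy $\varphi_S$. Viewing $\varphi_S$ as a Streett formula, we find the largest one by repeatedly discarding all loops that request a pair which no remaining loop grants. The step takes time $\Oh(md^2)$. No one-node core remains after it, since by Lemma~\ref{lem:quot}(1) such a core would enlarge the one just contracted. Hence every contraction in the second step merges at least two nodes, and the solver is called at most $n$ times.

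When the loop is left, $A/\K$ has no core. The members of $\K$ are disjoint and strongly connected, so one emptiness check on $\bigcup\K$ tells which of them are good. One further call solves $Q(\K)$, and Lemma~\ref{lem:quot}(3) yields the result.
\end{proof}

\begin{remark}[Optimality]\label{rem:opt}
A solver that returns only winning regions can be used as well, with $\Oh(nm)$ calls in total. To find a core, go through the moves of $\exists$ and delete each one whose deletion leaves her winning region nonempty. Every core of the resulting arena contains all remaining moves of $\exists$. So by Lemma~\ref{lem:exist}, its cores are exactly its bottom strongly connected components that lie in her winning region.

Conversely, a standard game is an obliging game whose weak objective always holds, and an emptiness check is an obliging game in which $\exists$ owns all nodes. Thus the cost of solving obliging games is at least the larger of the two costs, and Theorem~\ref{thm:main} matches this up to polynomial overhead in the first cost only.
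\end{remark}

\subsection{General strong objectives}

If accepting sets are not closed under union, then contracting a core may harm $\exists$. We instead compute cores by refinement, separately for each disjunct of $\varphi_S$.

\begin{theorem}\label{thm:general}
Let $\varphi_S$ be a disjunction of $r$ conjunctions of atoms, with $a$ occurrences of $\mathsf{Inf}$-atoms in total. Then $G$ can be solved using at most $na+1$ steering problems on subarenas of $A$, at most $r$ emptiness checks, and $\Oh(rn^2m|S|)$ further steps.
\end{theorem}
\begin{proof}
Fix a disjunct $\psi=\bigwedge_{c\in B}\Fin c\wedge\bigwedge_{c\in C}\Inf c$. Let $F$ be the set of moves that have no color in $B$. Repeat the following two steps until $F$ is empty or the second step changes nothing.
\begin{itemize}
\item \emph{Clean up.} As long as possible, delete from $F$ the moves that lie on no cycle of $F$, and all moves of $\forall$-nodes that have a move outside $F$. Afterwards $F$ is a union of node-disjoint strongly connected subarenas, which we call components.
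\item \emph{Steer.} For each $c\in C$, compute the nodes from which $\exists$ can steer, inside $F$, to the moves of color $c$. Delete the moves of all nodes that fail for some $c$.
\end{itemize}
There are at most $n$ rounds, and cleaning up takes time $\Oh(nm)$ in each.

Every core $K$ with $K\models\psi$ stays inside $F$: it is a strongly connected subarena, and its exhausting strategies steer to every color in $C$. Conversely, in each final component the steering strategies for the colors in $C$ form a tour, because $\psi$ implies $\varphi_S$. So the final components are cores by Lemma~\ref{lem:tour}. One emptiness check on $F$ tells which of them are good.

Every good core satisfies some disjunct and hence lies in a good component for that disjunct. Thus $\Good$ is the union of the good components over all disjuncts. By Theorem~\ref{thm:decomp}, one more steering problem solves $G$.
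\end{proof}

By Lemma~\ref{lem:steer}, each steering problem is a standard game with $2n$ nodes and one additional color. The additional color can be avoided at polynomial cost, using the path shortening argument of~\cite{HP24}; the proof is in the appendix.

\begin{lemma}\label{lem:counter}
Every steering problem reduces to one standard game with formula $\varphi_S$ that has $\Oh(n^2|S|)$ nodes and $\Oh(nm|S|)$ moves.
\end{lemma}

Hence for Rabin, generalized Rabin and GR[1] strong objectives, too, polynomially many standard games with formula $\varphi_S$ and polynomially many emptiness checks suffice.

\subsection{Resulting bounds}

\begin{corollary}\label{cor:time}
For every fixed $\varepsilon>0$, obliging games can be solved in time
\[
d!\,2^{\Oh(d)}mn^{2+\varepsilon}+rt,
\]
where $r=1$ if $\alpha_S$ is of type Streett($d$), $r=d$ for type Rabin($d$), and $r=2^d$ for type EL($d$).
\end{corollary}
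\begin{proof}
For Streett objectives, combine Theorems~\ref{thm:main} and~\ref{thm:hjp}. For EL($d$), write $\varphi_S$ with one disjunct per accepting set, so that $a\leq d2^d$. Then apply Theorem~\ref{thm:general}, and solve the games $A_U$, which have $d+1$ colors, by Theorem~\ref{thm:hjp}. For Rabin($d$) we have $a=d$. We turn $A_U$ into a Rabin($d$) game that is $2^d$ times larger, by storing the colors $f_i$ seen since the last $b$ and showing them only when the next $b$ occurs.
\end{proof}

\begin{table}[ht]
\centering\footnotesize
\begin{tabular}{|l|l|l|}
\hline
type of $\alpha_S$ & time \cite{HP24} & time here\\
\hline\hline
parity($d$) & $\Oh(n^{\log(2d+1)}d\cdot t)$ & $\Oh(nT+nmd^2)+t$\\
Streett($d$) & $\Oh((d!)^6n^5d\cdot t)$ & $d!\,2^{\Oh(d)}mn^{2+\varepsilon}+t$\\
Rabin($d$) & $\Oh((d!)^6n^5d\cdot t)$ & $d!\,2^{\Oh(d)}mn^{2+\varepsilon}+dt$\\
EL($d$) & $\Oh((d!)^6n^5d\cdot t)$ & $d!\,2^{\Oh(d)}mn^{2+\varepsilon}+2^dt$\\
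\hline
\end{tabular}
\caption{Runtime bounds. The weak objective is arbitrary and enters only through $t$.}\label{tab:time}
\end{table}

Table~\ref{tab:time} lists the bounds. Under the Exponential Time Hypothesis, the factor $d!\,2^{\Oh(d)}$ cannot be replaced by $2^{o(d\log d)}$, even for standard games~\cite{CJKLS22,CPPST24}.

Part of the gain in $d$ is due to the solver of~\cite{HJP26}, which could also be applied to the product games of~\cite{CHL10}. For Streett($k$) or EL($k$) weak objectives, however, that route multiplies the cost of the standard game by a factor exponential in $k$. Our bound for Streett($d$)/Streett($k$) games depends on $k$ only through a polynomial summand. If $\alpha_W$ has a small B\"uchi automaton, then the product already has polynomial overhead, and we claim no speed-up over it.

Recall that $\Theta_2^p$ is the class of problems decidable in polynomial time with one round of parallel queries to an NP oracle.

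\begin{corollary}\label{cor:complexity}
Parity/Streett obliging games and standard parity games are equivalent under polynomial-time Turing reductions. Deciding the winner of Streett/Emerson-Lei obliging games is $\Theta_2^p$-complete.
\end{corollary}

The first claim is immediate from Theorem~\ref{thm:main} and Remark~\ref{rem:opt}; the second is proved in the appendix. Parity games have recently been reported to be solvable in polynomial time (see~\cite{Poly26}). By the first claim, this carries over to parity/Streett obliging games. Another recent preprint~\cite{Fix26} reports that nested fixpoints can be evaluated with polynomially many queries. For parity strong objectives, this would bring the method of~\cite{HP24} down to polynomially many emptiness checks, whereas Theorem~\ref{thm:main} needs one. None of our proofs relies on these two preprints.

\section{Conclusion}

The weak objective of an obliging game matters only through the question of which cores contain a valid loop. This makes its cost additive. For parity and Streett strong objectives it costs one emptiness check, and for all strong objectives a linear number of memory values beyond those needed for steering. The resulting strategy sizes are optimal for the usual classes of objectives.

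Some questions remain open. We do not know whether fewer than linearly many solver calls suffice in Theorem~\ref{thm:main}, or whether the $2^d$ emptiness checks for general strong objectives can be avoided. For an individual Emerson-Lei formula $\varphi_S$, Theorem~\ref{thm:mem} determines the required memory only up to a factor $\Oh(d)$ and a summand $k$. An exact formula in the style of Theorem~\ref{thm:djw} is not known to us.

\section{Appendix}

\noindent\textbf{Proof of Lemma~\ref{lem:streett} (Streett tours):}
\begin{proof}
We first count the memory values of the index appearance record~\cite{Saf92} node by node.\smallskip

\emph{Claim 1.} Consider a standard Streett game, a set $J$ of pairs, and a set $J_v\subseteq J$ for each node $v$ that is not a target. Suppose that every move into $v$ that is not a target grants all pairs in $J_v$ and no pair outside $J$. Then $\exists$ wins her winning region with a strategy that has $(|J|-|J_v|)!$ memory values at $v$.\smallskip

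The memory values at $v$ are the orderings of $J$ that begin with $J_v$ in increasing order. On a move to $v$, the granted pairs are moved to the front, starting with $J_v$ in increasing order, and the other pairs keep their order. Pairs outside $J$ are considered to be at position $|J|+1$. Give the move priority $\max(2g,2r-1)$, where $g$ and $r$ are the last positions, before the update, of a granted and of a requested pair, respectively (or $0$ if there is none). Suppose that a play grants exactly $p$ pairs infinitely often. These pairs eventually occupy the first $p$ positions, and from then on $g\leq p$, with equality infinitely often. The Streett objective holds iff eventually always $r\leq p$, that is, iff the largest priority seen infinitely often is even. A memoryless winning strategy in this parity game proves the claim.\smallskip

Now define
\[
f(0)=0,\qquad f(j)=\max_{0\leq x<j}\bigl((j-x)!\,(f(x)+1)+f(x)\bigr).
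\]
The function $f$ is increasing, and its values at $1,2,3,4$ are $1,3,7,24$. For $j\geq5$ we have $f(j)=j!$ by induction. Indeed, the term for $x=0$ is $j!$. For $1\leq x<j$ we have $f(x)\leq2\,x!$, so the term for $x$ is at most $5\,(j-x)!\,x!\leq j!$. It therefore suffices to prove the lemma with $s=f(d)$. For a core $K$, let $J(K)$ be the set of pairs that are granted in $K$.\smallskip

\emph{Claim 2.} Every core $K$ has a tour $(U_i,\tau^K_i)_{i\in J(K)}$ of size at most $f(|J(K)|)$, where $U_i$ is the set of moves of $K$ that grant $i$.\smallskip

Since $K\models\varphi_S$, all pairs requested in $K$ belong to $J(K)$. So every subset of $K$ that meets all $U_i$ satisfies $\varphi_S$, and we only have to construct the strategies. We use induction on $j=|J(K)|$; for $j=0$ the tour is empty.

We use a variant of the lifting from Lemma~\ref{lem:quot}, the \emph{compact lift} of a winning strategy $\sigma$ in a quotient. It is available when Claim~2 holds for the contracted cores. When the simulated play arrives at $[K']$, player $\exists$ stores the memory value of $\sigma$, which determines a move $e$. She then alternates between running the tour of $K'$ and attempting a shortest path in $K'$ to the source of $e$, followed by $e$. At nodes of $K'$, this multiplies the number of memory values of $\sigma$ at $[K']$ by at most $f(|J(K')|)+1$. A stay in $K'$ that lasts forever satisfies $\alpha_S$, as in Lemma~\ref{lem:tour}. A stay that ends grants all of $J(K')$. So any other infinite play grants the same pairs infinitely often as the simulated play, and requests no further pairs infinitely often. It therefore satisfies $\alpha_S$ too. As before, every continuation of the simulated play can be realized.

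Let $j\geq1$, and regard $K$ as the arena. Among the families of node-disjoint cores in $K$ that each grant fewer than $j$ pairs, choose one, $\K$, that covers the most moves. Every core $L$ of $K/\K$ grants all of $J(K)$, since otherwise $\widehat L$ would give a better family by Lemma~\ref{lem:quot}(1). By Lemma~\ref{lem:quot}(2), $\exists$ wins all nodes of $K/\K$.

Fix $i\in J(K)$. In $K/\K$, declare as targets the moves that grant $i$ and the nodes $[K']$ with $i\in J(K')$. Apply Claim~1 with $J=J(K)\setminus\{i\}$, with $J_{[K']}=J(K')$, and with $J_v=\emptyset$ at all other nodes. We obtain a winning strategy $\sigma_i$. Every finite $\sigma_i$-play can be continued to a target, since otherwise Lemma~\ref{lem:exist} would give a core of $K/\K$ that does not grant $i$. Let $\tau_i^K$ be the compact lift of $\sigma_i$, except that it switches to $\tau_i^{K'}$ as soon as the play is in a member $K'$ with $i\in J(K')$. Then $\tau^K_i$ steers to $U_i$.

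It remains to add up the memory values over all $i$. At a node outside the members of $\K$ there are $j\cdot(j-1)!=j!$ values. Consider a node of a member $K'$ with $x=|J(K')|<j$. The pairs $i\in J(K')$ together contribute at most $f(x)$ values. Each of the other $j-x$ pairs contributes at most $(j-1-x)!\,(f(x)+1)$ values. The total is at most $f(j)$, which proves Claim~2.\smallskip

Finally we steer to $\Good$. Let $\K$ be a family of node-disjoint cores of $A$ that covers the most moves. By Lemma~\ref{lem:quot}(1), $A/\K$ has no core. Apply Claim~1 to $Q(\K)$, with $J$ the set of all $d$ pairs and the sets $J_v$ as before. Take the compact lift of the resulting strategy, and inside good members use arbitrary fixed moves of the member. By Lemma~\ref{lem:quot}(3), this strategy steers to $\Good$ from all graciously won nodes. At each node it has at most $(d-x)!\,(f(x)+1)$ memory values for some $0\leq x\leq d$. This is at most $f(d)$ if $x<d$, and it equals $f(d)+1$ if $x=d$.
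\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:lower} (Lower bounds):}
\begin{proof}
Each arena has a single $\exists$-node $v$ with one move to each of several $\forall$-nodes, called \emph{petals}. The moves of a petal, called its \emph{options}, all return to $v$. We show that the arena is a good core, so that $\exists$ graciously wins $v$ by Theorem~\ref{thm:decomp}. We then show that every graciously winning strategy uses every petal in some play. Its size is therefore at least the number of petals.

There are \emph{guard petals} and \emph{loop petals}. Each loop petal has two options, a \emph{spoiling} and an \emph{obliging} one. For each $j\leq h$ there is a loop petal whose obliging option has the color $w_j$, and this color occurs nowhere else. For the weak objective $\beta'_h$ we add \emph{extra} loop petals, described below, and we give the color $z$ to all options of guard petals and to all spoiling options.\smallskip

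\emph{Parity objectives.} The moves from $v$ have priority $1$. There are guard petals $p_1,\ldots,p_d$. Petal $p_i$ has an option of priority $2i$ and, if $i>1$, an option of priority $2i-3$. For $\beta'_h$ there is one extra loop petal, whose obliging option has priority $2d$. All other options of loop petals have priority $2d-1$.

Player $\exists$ plays in rounds. In each round she visits $p_1,p_2,\ldots$ in turn, and she ends the round as soon as $\forall$ picks an odd option at one of them. If $\forall$ picks priority $2d$ at $p_d$, then she visits every loop petal once and ends the round. The largest priority in each round is even, and every move can occur in a round. So the arena is a core. It is good: for $\beta_h$ the whole arena is a valid loop, and for $\beta'_h$ the obliging options together with the moves leading to them form one.

Let $\sigma$ graciously win $v$. A play that satisfies both objectives visits the petal of each $w_j$ infinitely often. For $\beta'_h$, it eventually uses obliging options only, so it also needs the extra petal. Hence $\sigma$ uses all loop petals. Suppose that $\sigma$ never uses $p_i$. Call the loop petals and the petals $p_j$ with $j>i$ \emph{high}. Every finite $\sigma$-play can be continued until $\exists$ next picks a high petal. Let $\forall$ answer this pick with an odd option, which has priority at least $2i-1$, and repeat forever. All even priorities in the resulting $\sigma$-play are at most $2i-2$. So this play violates $\alpha_S$, a contradiction.\smallskip

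\emph{Streett objectives.} The guard petals adapt the lower bound for standard games from~\cite{DJW97}. The moves from $v$ are uncolored. There is a guard petal $p_\pi$ for each ordering $\pi$ of the $d$ pairs. For $1\leq j\leq d$, its $j$-th option grants $\pi(j)$ and requests $\pi(j),\ldots,\pi(d)$. All options of loop petals request all pairs. For $\beta'_h$ there are $d$ extra loop petals, and the obliging option of the $i$-th one grants pair $i$. No other option of a loop petal grants anything.

Player $\exists$ keeps an ordering $\pi$, visits $p_\pi$, and moves the granted pair to the end of $\pi$. Whenever guard petals have granted all pairs since her last visit to the loop petals (or since the start), she visits every loop petal once. If this happens infinitely often, then all pairs are granted infinitely often. Otherwise, the pairs that are granted only finitely often eventually form a prefix of $\pi$, and from some point on they are never requested. So $\alpha_S$ holds. Player $\forall$ can produce any ordering by granting the pairs in that order, so every move always remains possible, and the arena is a core. It is good, with valid loops as in the parity case.

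Let $\sigma$ graciously win $v$. As before, $\sigma$ uses the petal of each $w_j$. For $\beta'_h$, a play that satisfies both objectives eventually uses obliging options only. These request all pairs, so the play needs all $d$ extra petals. Suppose that $\sigma$ never uses $p_{\pi^*}$. Let $\forall$ answer $p_\pi$ with its $j$-th option, where $j$ is the first position at which $\pi$ and $\pi^*$ differ, and call $j$ the \emph{level} of this answer. Let him answer loop petals with their spoiling option, at level $1$. An answer of level $j$ requests $\pi^*(j)$ and grants none of $\pi^*(1),\ldots,\pi^*(j)$. For the least level $j$ that occurs infinitely often, the pair $\pi^*(j)$ is thus requested infinitely often and granted only finitely often, a contradiction.
\end{proof}

\noindent\textbf{Proof of Lemma~\ref{lem:counter} (Steering without an additional color):}
\begin{proof}
Put $N=n(|S|+1)$. Equip $A_U$ with a counter for the moves of $A$ that have been simulated since the last $b$. Let $\exists$ lose when the counter reaches $N$ before a target is reached, and use the objective $\varphi_S$. A winning strategy in this game also wins in $A_U$, so it yields a steering strategy by Lemma~\ref{lem:steer}.

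Conversely, let $\sigma$ steer to $U$. Player $\exists$ maintains a $\sigma$-play and makes plans as in the proof of Lemma~\ref{lem:steer}, but she shortens each plan before using it. Label each position of the plan before its last move with the node at that position and the set of $S$-colors seen since the start of the plan. These sets form a chain, so there are at most $N$ different labels. Cutting out the segments between equal labels preserves the remaining labels and leaves fewer than $N$ moves before the target move. If $\forall$ moves himself at some position of the shortened plan, then $\exists$ extends her $\sigma$-play by the original plan up to that position, followed by his move. Between consecutive occurrences of $b$, the actual play and the $\sigma$-play show the same $S$-colors. So every infinite play satisfies $\varphi_S$, and $\exists$ never loses by the counter.
\end{proof}

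\noindent\textbf{Proof of Corollary~\ref{cor:complexity} (Streett/Emerson-Lei games):}
\begin{proof}
For membership we use three rounds of parallel NP queries; any constant number of rounds can be replaced by one~\cite{BH91}. By Lemma~\ref{lem:exist} and the definition of cores, a move $e$ lies in a core iff $\exists$ graciously wins the source of $e$ for the weak objective of taking $e$ infinitely often. This is a Streett/Streett obliging game, so the question is in coNP~\cite{CHL10}. The first round asks it for all moves. By Lemma~\ref{lem:quot}(3), the moves with a positive answer form $\bigcup\K$, where $\K$ is the final family in the proof of Theorem~\ref{thm:main}. The members of $\K$ are the strongly connected components of this set. The second round asks which members contain a valid loop, which is in NP. The third round solves the Streett game $Q(\K)$, which is in coNP~\cite{EJ99}.

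For hardness, let $\chi_1,\chi'_1,\ldots,\chi_p,\chi'_p$ be propositional formulas in conjunctive normal form. It is $\Theta_2^p$-hard to decide whether there is an $i$ such that $\chi_i$ is satisfiable and $\chi'_i$ is not~\cite{Wag87,BH91}. In our game, $\exists$ first picks $i$, and then $\forall$ picks one of two subgames, in which the play remains.
\begin{itemize}
\item The first subgame is a single $\exists$-node with no $S$-colors on its moves. It has a self-loop with $W$-color $z_i$ and, for each variable $x$ of $\chi_i$, a self-loop with $W$-colors $z_i$ and $x$.
\item The second subgame is a standard Streett game that $\exists$ wins iff $\chi'_i$ is unsatisfiable. Such a game can be built in polynomial time~\cite{EJ99}. All its moves have the $W$-color $z$.
\end{itemize}
The strong objective consists of the pairs of all these Streett games, taken over disjoint colors. The weak objective is $\Inf z\vee\bigvee_i(\Inf z_i\wedge\widetilde\chi_i)$, where $\widetilde\chi_i$ arises from $\chi_i$ by replacing the literals $x$ and $\neg x$ with $\Inf x$ and $\Fin x$. Player $\exists$ graciously wins the first subgame iff $\chi_i$ is satisfiable, and the second iff $\chi'_i$ is unsatisfiable. She graciously wins the initial node iff, for some $i$, she graciously wins both.
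\end{proof}

\end{document}
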